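\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Part}{\mathscr{P}\mathrm{art}}
\newcommand{\Seg}{\mathscr{S}\mathrm{eg}}
\newcommand{\Alg}{\mathscr{A}\mathrm{lg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}

\title{\sc Partial commutative dg algebras\\ model $E_\infty$-algebras}
\author{Claude}
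\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Let $k$ be any commutative ring. In a partial dg algebra, in the sense of Kriz and May, the operations are defined only on quasi-isomorphic subcomplexes of the tensor powers. We prove that strictly commutative partial dg algebras have the same homotopy theory as $E_\infty$-algebras. More generally, for any flat dg operad $P$, partial $P$-algebras model the algebras over a $\Sigma$-flat resolution of $P$. Nothing is assumed about the characteristic, or about the actions of the symmetric groups on $P$.

The main tool is a functorial resolution of right modules over an operad which is colax symmetric monoidal, with injective quasi-isomorphisms as its colax maps.}
\end{center}}

\section*{\sc Introduction}
Section \ref{s01} states the problem and its solution, Theorem \ref{main}. Consequences and earlier work are discussed in Section \ref{s02}, and the proof is outlined in Section \ref{s03}.

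\subsection{\sc The Main Theorem}\label{s01}
Fix a commutative ring $k$.

A product of geometric origin, such as the intersection of PL chains or of algebraic cycles, is often defined only in general position. Where it is defined, it is strictly associative and commutative. Kriz and May [KM, Part II] made this situation into a definition.

Call a complex {\it flat} if its terms are flat and tensoring with it preserves quasi-isomorphisms. Over $\mathbb{Z}$ this means torsion-free, and over a field it is no condition. Let $P$ be a dg operad with flat components.

\begin{defn}\label{partial}
A {\it partial $P$-algebra} is a flat complex $A$ with the following data.
\begin{itemize}
\item[(a)] Flat $\Sigma_n$-stable subcomplexes $A_n\subset A^{\otimes n}$, whose inclusions are quasi-isomorphisms, with $A_0=k$, $A_1=A$ and $A_{m+n}\subset A_m\otimes A_n$.
\item[(b)] Maps $P(n)\otimes_{\Sigma_n}A_n\to A$, under which the unit of $P$ acts as the identity. For $n=n_1+\dots+n_r$, the resulting map $P(n_1)\otimes\dots\otimes P(n_r)\otimes A_n\to A^{\otimes r}$ must land in $A_r$, and the usual associativity law must hold.
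\end{itemize}
Morphisms are chain maps that preserve the subcomplexes and the operations.
\end{defn}

Denote this category by $\Part_P$. It contains the category $\Alg_P$ of flat $P$-algebras, for which $A_n=A^{\otimes n}$. It is contained in the category $\Seg_P$ of Leinster's homotopy $P$-algebras [Le], or {\it Segal algebras}, where the maps $A_{m+n}\to A_m\otimes A_n$ need not be injective (see Section \ref{s21}). In all three categories the weak equivalences are the quasi-isomorphisms.

Kriz and May, in the simplicial setting, and Wilson [W], for complexes, showed that a partial commutative algebra determines an $E_\infty$-algebra. The {\it comparison problem} asks whether this passage can be reversed:
\begin{itemize}
\item Does every $E_\infty$-algebra come from a strictly commutative partial algebra?
\item If two partial algebras give equivalent $E_\infty$-algebras, are they connected by quasi-isomorphisms of partial algebras? Do the mapping spaces agree?
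\end{itemize}
As far as we know, the problem has remained open. Its substance lies in positive and mixed characteristic, where everywhere defined commutative products do not suffice.

An {\it equivalence of homotopy theories} is a functor that preserves weak equivalences and induces an equivalence of the Dwyer--Kan localizations. An operad $O$ is {\it $\Sigma$-flat} if each $O(n)$ is a flat complex over $k\Sigma_n$. Every $E_\infty$-operad is $\Sigma$-flat, and every operad has a $\Sigma$-flat resolution.

We answer both questions affirmatively, for all flat operads.

\begin{theorem}\label{main}
Let $k$ be any commutative ring and $P$ a flat dg operad over $k$. Let $\pi\colon O\to P$ be a quasi-isomorphism with $O$ a $\Sigma$-flat operad. Then:
\begin{itemize}
\item[1.] the restriction functor and the inclusion
$$
\Part_P\xrightarrow{\ \pi^*\ }\Part_O\longleftarrow\Alg_O
$$
are equivalences of homotopy theories,
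\item[2.] the inclusion $\Part_P\subset\Seg_P$ is an equivalence of homotopy theories,
\item[3.] $\Alg_O$ may be replaced by the category of all $O$-algebras, in the sense that its inclusion into the latter is an equivalence of homotopy theories.
\end{itemize}
\end{theorem}

The complexes may be unbounded, and $P$ may have operations of arity $0$ and $1$. The theorem identifies $\infty$-categories; we do not construct a model structure on $\Part_P$ or $\Seg_P$.

\subsection{\sc Applications}\label{s02}
Take for $P$ the operad $\Com$ of unital commutative algebras.

\begin{coroll}\label{com}
Over any commutative ring, partial commutative dg algebras, commutative Segal algebras and $E_\infty$-algebras have equivalent homotopy theories. The equivalences preserve the underlying complex up to natural quasi-isomorphism.
\end{coroll}

Thus the structures found by McClure [Mc] on the chains of a PL manifold are of the most general kind: every $E_\infty$-algebra is presented by a strictly commutative product ``in general position'', and the presentation is homotopically unique.

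Mandell [Ma] proved that two nilpotent spaces of finite type are weakly equivalent if and only if their integral cochains are quasi-isomorphic as $E_\infty$-algebras. Integral cochains are torsion-free. Applying to them the inverse equivalence of Section \ref{s42}, we obtain an integral statement in the style of Sullivan.

\begin{coroll}
There is a contravariant functor $X\mapsto A(X)$ from spaces to partial commutative dg algebras over $\mathbb{Z}$, with $A(X)$ naturally quasi-isomorphic to $C^*(X;\mathbb{Z})$, and with the following property. Nilpotent spaces $X,Y$ of finite type are weakly equivalent if and only if $A(X)$ and $A(Y)$ are connected by quasi-isomorphisms of partial commutative algebras.
\end{coroll}

Applying Theorem \ref{main} to a $\Sigma$-flat resolution of $P$ also gives an invariance property which ordinary algebras lack.

\begin{coroll}
Every quasi-isomorphism $P\to P'$ of flat dg operads induces an equivalence of homotopy theories $\Part_{P'}\to\Part_P$.
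\end{coroll}

Let us describe the closest earlier work. The constructions of [KM] and [W] go from partial algebras to algebras, by means of a simplicial bar construction. Leinster [Le] obtains an $A_\infty$-algebra from an associative Segal algebra. Bacard [Ba] points out that a good homotopy theory of such colax diagrams is missing, even for Leinster's monoids. For spaces with the cartesian product, the comparison of Segal's $\Gamma$-spaces with $E_\infty$-spaces is due to May and Thomason [MT].

Richter and Shipley [RSh] and Richter and Sagave [RSa] model $E_\infty$-algebras, and cochains, by commutative monoids in diagrams of complexes indexed by finite sets and injections. Sagave and Schwede [SS] interpret products of this kind as products defined on elements with disjoint supports. These results come close to the first question above. There, however, the domain of the product is prescribed by an additional structure, while in Definition \ref{partial} it is arbitrary. We owe the use of disjoint supports to these papers.

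\subsection{\sc Plan of the paper}\label{s03}
The guiding idea comes from Shoikhet's paper [Sh]. A functorial resolution $\FF$ cannot be expected to commute with tensor products. One can ask instead for coassociative weak equivalences
\begin{equation}\label{shoikhet}
\FF(M\otimes N)\longrightarrow\FF(M)\otimes\FF(N)
\end{equation}
lying over $M\otimes N$. Such a resolution takes a strict algebra to a Segal algebra. In [Sh] the maps \eqref{shoikhet} are first constructed in an easier category, that of simplicial algebras, where they are embeddings. They are then transferred to dg algebras. We use this idea, but none of the results of [Sh].

For our problem the maps \eqref{shoikhet} have to be {\it symmetric} and {\it injective}. The transfer in [Sh] goes through the Alexander--Whitney map, which is neither. We get both properties by resolving right modules over an operad in place of algebras.

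Section 1 treats the easier category of symmetric sequences. Section 2 shows that a Segal algebra extends to a colax-monoidal functor on right modules. In Section 3 the resolution of Section 1 is transferred to right modules. In Section 4 we apply it to the strict $P$-algebra $P$, regarded as an object in right modules. The result is a universal partial $P$-algebra, from which the inverse of $\pi^*$ is obtained by a tensor product. Appendix A contains the standard facts on flatness and cell resolutions that we need.

\subsection{\sc Notations}
Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, and Koszul signs are not written. The dg category of complexes is $\Ch$. Operads are symmetric and have one color.

For a finite group $\Gamma$, a complex $M$ of $k\Gamma$-modules is {\it $\Gamma$-flat} if its terms are flat over $k\Gamma$ and $M\otimes_\Gamma-$ preserves quasi-isomorphisms. A {\it symmetric sequence} is a functor from finite sets and bijections to complexes. It is {\it flat} (resp.\ {\it $\Sigma$-flat}) if each $M(T)$ is flat (resp.\ $\mathrm{Aut}(T)$-flat). We write
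$$
(M\boxtimes N)(T)=\bigoplus_{T=T_1\sqcup T_2}M(T_1)\otimes N(T_2),\qquad (M\odot N)(T)=M(T)\otimes N(T),
$$
$$
M\otimes_\Sigma N=\bigoplus_{n\ge0}M(n)\otimes_{\Sigma_n}N(n),\qquad M\circ N=\bigoplus_{n\ge0}M(n)\otimes_{\Sigma_n}N^{\boxtimes n}.
$$
The unit $\one$ of $\boxtimes$ is $k$ placed in arity $0$.

A {\it colax functor} is a dg functor $F$ between symmetric monoidal dg categories, with natural chain maps $\delta\colon F(X\otimes Y)\to F(X)\otimes F(Y)$ and $F(1)\to1$ that are coassociative, counital and {\it symmetric}. Both kinds of maps are called its {\it colax maps}. A natural transformation is {\it monoidal} if it commutes with them. A composite of colax functors is colax.

\section{\sc The case of symmetric sequences}
Here the resolution only has to make the actions of the symmetric groups free.

\begin{theorem}\label{seq}
There is a symmetric sequence $K$, with invariant maps $\epsilon\colon K(T)\to k$, such that for flat symmetric sequences $M,N$:
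\begin{itemize}
\item[1.] $M\odot K$ is $\Sigma$-flat, and $\id\otimes\epsilon\colon M\odot K\to M$ is a quasi-isomorphism,
\item[2.] the functor $-\odot K$ is colax, and $\id\otimes\epsilon$ is monoidal,
\item[3.] $\one\odot K=\one$, and the colax map $(M\boxtimes N)\odot K\to(M\odot K)\boxtimes(N\odot K)$ has a retraction as a map of graded symmetric sequences.
\end{itemize}
\end{theorem}

\subsection{\sc The construction}
A {\it word} is a finite sequence of natural numbers. Two words are {\it incomparable} if neither is a prefix of the other. A {\it simplex} of dimension $r$ is any tuple $u=(w_0,\dots,w_r)$ of words. The simplices form a basis of a complex $U$ with
$$
d(w_0,\dots,w_r)=\sum_i(-1)^i(w_0,\dots,\widehat{w_i},\dots,w_r).
$$
The augmentation $\epsilon\colon U\to k$ sends every simplex of dimension $0$ to $1$.

The {\it support} $|u|$ is the set of words that have some $w_i$ as a prefix. It is non-empty and closed under extension of words, and it contains the support of each face of $u$. Two simplices have disjoint supports exactly when every word of one is incomparable with every word of the other.

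Let $K(T)\subset U^{\otimes T}$ be the subcomplex spanned by the tensors of simplices with pairwise disjoint supports. For a non-empty set $B$ of words closed under extension, let $K(T;B)\subset K(T)$ be spanned by those tensors whose supports all lie in $B$. We write $\epsilon$ also for $\epsilon^{\otimes T}$. Note that $K(\emptyset;B)=k$.

\begin{lemma}\label{acyclic}
The map $\epsilon\colon K(T;B)\to k$ is a surjective quasi-isomorphism. In particular, so is $\epsilon\colon K(T)\to k$.
\end{lemma}
\begin{proof}
Let $T=\{1,\dots,n\}$, and let $z\in K(T;B)$ be a cycle with $\epsilon(z)=0$. Choose a word $b\in B$, and a number $N$ larger than all letters occurring in $b$ or in $z$.

Let $s\colon U\to U$ be induced by $w\mapsto wN$. The prism operator
$$
h(w_0,\dots,w_r)=\sum_i(-1)^i(w_0,\dots,w_i,w_iN,\dots,w_rN)
$$
satisfies $dh+hd=s-\id$. Neither $s$ nor $h$ enlarges supports. Hence the homotopy $\sum_i s^{\otimes(i-1)}\otimes h\otimes\id^{\otimes(n-i)}$ preserves $K(T;B)$, and $z$ is homologous there to $z'=s^{\otimes n}z$.

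Let $b_i$ be the word $b$ followed by the letter $N+i$, for $1\le i\le n$. These words lie in $B$ and are pairwise incomparable. So $\epsilon((b_1)\otimes\dots\otimes(b_n))=1$, which proves surjectivity. Each $b_i$ is also incomparable with every word $wN$ occurring in $z'$, because $N$ does not occur in $b_i$ and $N+i$ does not occur in $wN$.

Put $c_i(u)=(b_i,u)$ and $e_i(u)=\epsilon(u)\,(b_i)$, so that $dc_i+c_id=\id-e_i$. By the preceding paragraph, the element
$$
y=\sum_i\bigl(e_1\otimes\dots\otimes e_{i-1}\otimes c_i\otimes\id^{\otimes(n-i)}\bigr)z'
$$
lies in $K(T;B)$. Its boundary is $z'-\epsilon(z')\,(b_1)\otimes\dots\otimes(b_n)=z'$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{seq}}
Simplices with disjoint supports are distinct. So $K(T)$ is a non-negatively graded complex of free $k\mathrm{Aut}(T)$-modules. Claim 1 follows from Lemma \ref{flat}(a),(b) and Lemma \ref{acyclic}.

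The inclusions $K(T_1\sqcup T_2)\subset K(T_1)\otimes K(T_2)$ give maps
\begin{equation}\label{colaxK}
M(T_1)\otimes N(T_2)\otimes K(T_1\sqcup T_2)\longrightarrow M(T_1)\otimes K(T_1)\otimes N(T_2)\otimes K(T_2).
\end{equation}
All these inclusions take place inside $U^{\otimes T}$. They are therefore coassociative, counital, symmetric and compatible with $\epsilon$. This is claim 2.

The basis of $K(T_1\sqcup T_2)$ is a part of the basis of $K(T_1)\otimes K(T_2)$. Sending the remaining basis elements to zero defines an equivariant graded retraction. Together with $K(\emptyset)=k$, this is claim 3.
\qed

\subsection{\sc An operad acting on $K$}
The transfer to right modules needs an operad which acts on $K$. We use a variant, with supports, of the Eilenberg--Zilber operad of Hinich and Schechtman [HS].

Let $\CC(n)\subset\mathrm{Hom}(U,U^{\otimes n})$ consist of the graded maps $f$ such that
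\begin{itemize}
\item[(i)] $f(u)\in K(n;|u|)$ for every simplex $u$,
\item[(ii)] $\epsilon f=\chi(f)\,\epsilon$ for some scalar $\chi(f)\in k$.
\end{itemize}
These conditions hold for the identity. They are preserved by the differential, by permutations and by composition. So $\CC$ is a suboperad of the coendomorphism operad of $U$, and $\chi\colon\CC\to\Com$ is a map of operads.

By (i), applying an element of $\CC$ to one tensor factor keeps the supports disjoint. Thus $K$ is a right $\CC$-module. The action commutes with the inclusions $K(T_1\sqcup T_2)\subset K(T_1)\otimes K(T_2)$. By (ii), the map $\epsilon$ carries it to the action of $\Com$ through $\chi$.

\begin{lemma}\label{C}
Each $\chi\colon\CC(n)\to k$ is surjective, with acyclic kernel.
\end{lemma}
\begin{proof}
For every $0$-simplex $u$ choose $f(u)\in K(n;|u|)$ of degree $0$ with $\epsilon f(u)=1$. Let $f$ vanish on the other simplices. Then $\chi(f)=1$.

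Let $f\in\ker\chi$ be a cycle of degree $r$. We construct $g\in\ker\chi$ with $dg+(-1)^rgd=f$, by induction on the dimension of $u$. The element $f(u)-(-1)^rg(du)$ is a cycle in the kernel of $\epsilon\colon K(n;|u|)\to k$. That kernel is acyclic by Lemma \ref{acyclic}. Let $g(u)$ be an element of it with the required boundary.
\end{proof}

\section{\sc Right modules and Segal algebras}
\subsection{\sc Partial algebras as colax functors}\label{s21}
An operad $O$ has an associated symmetric monoidal dg category $\bO$. Its objects are the finite sets, its product is $\sqcup$, and
$$
\bO(T,S)=O^{\boxtimes S}(T)=\bigoplus_{f\colon T\to S}\ \bigotimes_{s\in S}O(f^{-1}s).
$$

\begin{defn}
A {\it Segal $O$-algebra} is a colax functor $Y\colon\bO\to\Ch$ with flat values, all of whose colax maps are quasi-isomorphisms. Morphisms are monoidal transformations. A morphism is a weak equivalence if it is a quasi-isomorphism on $Y(1)$, and hence on every $Y(S)$.
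\end{defn}

Partial algebras are exactly the Segal algebras whose colax maps are injective. Indeed, a partial algebra gives $Y(n)=A_n$, with the action of $\bO$ supplied by Definition \ref{partial}(b). Conversely, suppose the colax maps are injective. Then $Y(\emptyset)=k$, and by flatness the iterated colax map embeds $Y(n)$ in $Y(1)^{\otimes n}$. The naturality of $\delta$ and the functoriality of $Y$ become the conditions in (b). We write $\iota A$ for the strong monoidal functor $S\mapsto A^{\otimes S}$ of an ordinary algebra.

\subsection{\sc Extension to right modules}
A {\it right $O$-module} is a dg functor $\bO^{\mathrm{op}}\to\Ch$; see [F] for this formalism. For a symmetric sequence $G$, the free right module on $G$ is $G\circ O$. The product $\boxtimes$ of right modules is their Day convolution over $\bO$, because
$$
\bO(-,S\sqcup S')=\bO(-,S)\boxtimes\bO(-,S').
$$
In particular, the Yoneda functor $y_O(S)=O^{\boxtimes S}$ is strong symmetric monoidal.

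For a dg functor $Y\colon\bO\to\Ch$, denote the coend $M\otimes_{\bO}Y$ by $\widetilde Y(M)$. Then $\widetilde Yy_O=Y$ and $\widetilde Y(G\circ O)=G\otimes_\Sigma Y$. By the description of $\boxtimes$ as a convolution,
\begin{equation}\label{day}
\widetilde Y(M\boxtimes N)=\int^{T_1,T_2}M(T_1)\otimes N(T_2)\otimes Y(T_1\sqcup T_2).
\end{equation}
If $Y$ is colax, we apply its map $\delta$ under the coend and use $\widetilde Y(\one)=Y(\emptyset)\to k$. This makes $\widetilde Y$ a colax functor on right modules, naturally in $Y$.

\begin{defn}
A right $O$-module is {\it semi-flat} if it has an exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\dots$ by submodules, split as graded modules, with $F_w/F_{w-1}\cong G_w\circ O$ for $\Sigma$-flat sequences $G_w$.
\end{defn}

The modules $y_O(S)$ and all cell modules are semi-flat. So is the $\boxtimes$-product of two semi-flat modules, since $(G\circ O)\boxtimes(G'\circ O)=(G\boxtimes G')\circ O$. If $O$ is $\Sigma$-flat, then semi-flat modules are $\Sigma$-flat, by Lemma \ref{flat}.

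\begin{lemma}\label{ext}
Let $M,N$ be semi-flat right $O$-modules.
\begin{itemize}
\item[(a)] The functor $Y\mapsto\widetilde Y(M)$ preserves quasi-isomorphisms. If $Y$ has flat values, then $\widetilde Y(M)$ is flat.
\item[(b)] A quasi-isomorphism $M\to N$ induces a quasi-isomorphism $\widetilde Y(M)\to\widetilde Y(N)$, for every dg functor $Y$.
\item[(c)] If $Y$ is a Segal algebra, then $\widetilde Y(M\boxtimes N)\to\widetilde Y(M)\otimes\widetilde Y(N)$ is a quasi-isomorphism. It is injective if $Y$ is a partial algebra.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The complex $\widetilde Y(M)$ has a degreewise split filtration with quotients $G_w\otimes_\Sigma Y$. Apply the $\Sigma$-flatness of $G_w$ and Lemma \ref{flat}(a),(b).

(b) By (a) and Lemma \ref{cell}, we may assume that $Y$ is a cell module. It is then filtered with quotients that are sums of shifts of functors $\bO(T,-)$. For such a functor the map in question is $M(T)\to N(T)$.

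(c) The map respects the product filtrations, which are exhaustive and bounded below. On the associated graded objects it is a sum of maps
$$
\bigl(G(m)\otimes G'(n)\bigr)\otimes_{\Sigma_m\times\Sigma_n}\bigl[\,Y(m+n)\xrightarrow{\ \delta\ }Y(m)\otimes Y(n)\,\bigr],
$$
with $G,G'$ $\Sigma$-flat. The first factor is $(\Sigma_m\times\Sigma_n)$-flat. So tensoring with it preserves both quasi-isomorphisms and injections.
\end{proof}

\section{\sc The monoidal resolution of right modules}
Cell operads are defined in Appendix A. The following theorem provides the resolution \eqref{shoikhet}.

\begin{theorem}\label{res}
Let $Q$ be a cell operad. There is a dg functor $\FF$ on flat right $Q$-modules, and a natural map $p\colon\FF\to\id$, such that:
\begin{itemize}
\item[1.] $\FF(M)$ is semi-flat, and $p\colon\FF(M)\to M$ is a quasi-isomorphism,
\item[2.] $\FF$ is colax, $p$ is monoidal, and the colax maps $\FF(M\boxtimes N)\to\FF(M)\boxtimes\FF(N)$ are quasi-isomorphisms,
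\item[3.] these maps have retractions as maps of graded $Q$-modules, and $\FF(\one)=\one$.
\end{itemize}
\end{theorem}

\subsection{\sc Resolving $\Sigma$-flat modules}\label{s31}
In this subsection $O$ is any $\Sigma$-flat operad. It is an $O$-algebra in the symmetric monoidal category of right $O$-modules. Choose a cell resolution $R\to O$ of this algebra (Lemma \ref{cell}). Without its differential,
$$
R=O\circ G\circ O,
$$
where $G$ is a sequence of free graded $k\Sigma_n$-modules. We give $G$ the zero differential. It is graded by weight. The differential of $R$ is the sum of the one induced by $O$ and of a part that lowers the total weight.

The algebra $R$ defines a strong symmetric monoidal dg functor $S\mapsto R^{\boxtimes S}$ from $\bO$ to right modules. For a right module $M$, put
$$
M\circ_OR=M\otimes_{\bO}R^{\boxtimes(-)}.
$$
By the formula \eqref{day}, the functor $-\circ_OR$ is strong symmetric monoidal. The map $R\to O$ induces a monoidal transformation $M\circ_OR\to M$. As graded right modules, naturally in $M$,
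\begin{equation}\label{graded}
M\circ_OR=(M\circ G)\circ O.
\end{equation}

\begin{prop}\label{R}
If $M$ is $\Sigma$-flat, then $M\circ_OR$ is semi-flat and $M\circ_OR\to M$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Filter \eqref{graded} by the total weight of the factors from $G$. The quotients are the free modules on the weight components of $M\circ G$, which is $\Sigma$-flat by Lemma \ref{flat}(d). This proves the first claim. In particular $R=O\circ_OR$ is flat, so each $R^{\boxtimes S}\to O^{\boxtimes S}$ is a quasi-isomorphism.

Suppose that $M$ is semi-flat. Apply Lemma \ref{ext}(a), for each $T$, to the quasi-isomorphism of dg functors $R^{\boxtimes(-)}(T)\to\bO(T,-)$. This gives the second claim for $M$.

In general, choose a cell resolution $M'\to M$. The module $M'$ is semi-flat, and hence $\Sigma$-flat. On the associated graded objects, $M'\circ_OR\to M\circ_OR$ is the map
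$$
\bigoplus_n\bigl[M'(n)\to M(n)\bigr]\otimes_{\Sigma_n}(G\circ O)^{\boxtimes n}.
$$
It is a quasi-isomorphism by Lemma \ref{flat}(c). So the claim for $M'$ implies the claim for $M$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{res}}
The operad $Q$ is $\Sigma$-flat (Lemma \ref{cellprop}). By Lemma \ref{C}, the map of operads $\id\otimes\chi\colon Q\odot\CC\to Q$ is a surjective quasi-isomorphism. By Lemma \ref{cellprop} it has a section
$$
\Delta\colon Q\longrightarrow Q\odot\CC .
$$

For a right $Q$-module $M$, the sequence $M\odot K$ is a right $Q\odot\CC$-module. We regard it as a right $Q$-module through $\Delta$. Since $(\id\otimes\chi)\Delta=\id$, the map $M\odot K\to M$ is a map of $Q$-modules. The maps \eqref{colaxK} are maps of $Q$-modules as well. Indeed, on either side, an operation inserted at $t\in T_1$ acts on $M(T_1)$ and on the $t$-th factor $U$, and similarly for $t\in T_2$. Hence $-\odot K$ is a colax functor on right $Q$-modules.

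Choose $R$ as in Section \ref{s31}, for $O=Q$. Define
$$
\FF(M)=(M\odot K)\circ_QR,\qquad p\colon\ \FF(M)\to M\odot K\to M.
$$
Claim 1 follows from Theorem \ref{seq}(1) and Proposition \ref{R}.

The functor $\FF$ is a colax functor followed by a strong monoidal one, and $p$ is a composite of monoidal transformations. So the colax map $\FF(M\boxtimes N)\to\FF(M)\boxtimes\FF(N)$ lies over $M\boxtimes N$. Both projections to $M\boxtimes N$ are quasi-isomorphisms, by claim 1 and flatness. This proves claim 2.

Finally, let $r$ be the retraction of Theorem \ref{seq}(3). By \eqref{graded}, the map $r\circ G\circ Q$ is a retraction of the colax map of $\FF$, and it is a map of graded $Q$-modules. Also $\FF(\one)=\one\circ_QR=\one$.
\qed

\section{\sc Main theorem for partial algebras}
\subsection{\sc The reduction}
Throughout this section $\XX$ stands for either $\Part$ or $\Seg$. Theorem \ref{main} is a consequence of the following three statements.

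\begin{prop}\label{three}
\begin{itemize}
\item[(i)] Let $P$ be a flat operad and $\pi\colon Q\to P$ a cell resolution. Then $\pi^*\colon\XX_P\to\XX_Q$ is an equivalence of homotopy theories.
\item[(ii)] For a $\Sigma$-flat operad $O$, the functor $\iota\colon\Alg_O\to\XX_O$ is an equivalence of homotopy theories.
\item[(iii)] For a $\Sigma$-flat operad $O$, the inclusion of $\Alg_O$ into all $O$-algebras is an equivalence of homotopy theories.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a cell resolution $Q\to O$. It is also a cell resolution of $P$. By (i), the composite $\Part_P\to\Part_O\to\Part_Q$ and its second arrow are equivalences. Hence so is the first arrow. With (ii), this gives claim 1.

By (ii), the composite $\Alg_Q\to\Part_Q\to\Seg_Q$ and its first arrow are equivalences. So $\Part_Q\to\Seg_Q$ is one. By (i), the same holds for $\Part_P\to\Seg_P$, which is claim 2. Claim 3 is (iii).
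\end{proof}

In each part of the proposition we exhibit a functor in the opposite direction that preserves weak equivalences. We then connect both composites to the identity by natural weak equivalences. This suffices for an equivalence of localizations.

\subsection{\sc Proof of Proposition \ref{three}, (i)}\label{s42}
Regard $y_P(S)=P^{\boxtimes S}$ as a right $Q$-module through $\pi$. Then $y_P$ is a strong symmetric monoidal dg functor from $\bP$ to flat right $Q$-modules. For $Y\in\XX_Q$, define a colax functor on $\bP$ by
\begin{equation}\label{inverse}
\pi_!Y=\widetilde Y\,\FF\,y_P,\qquad\text{that is,}\qquad(\pi_!Y)(S)=\FF(P^{\boxtimes S})\otimes_{\bQ}Y.
\end{equation}

\begin{lemma}\label{lands}
The formula \eqref{inverse} defines a functor $\pi_!\colon\XX_Q\to\XX_P$ which preserves weak equivalences.
\end{lemma}
\begin{proof}
By Theorem \ref{res}(1) and Lemma \ref{ext}(a), the values of $\pi_!Y$ are flat, and $\pi_!$ preserves weak equivalences. With $M=y_P(S)$ and $N=y_P(S')$, the colax map of $\pi_!Y$ is the composite
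$$
\widetilde Y\FF(M\boxtimes N)\longrightarrow\widetilde Y\bigl(\FF M\boxtimes\FF N\bigr)\longrightarrow\widetilde Y\FF M\otimes\widetilde Y\FF N .
$$
The first arrow is a quasi-isomorphism by Theorem \ref{res}(2) and Lemma \ref{ext}(b). It is injective, because $\widetilde Y$ carries the graded retraction of Theorem \ref{res}(3) to a retraction. By Lemma \ref{ext}(c), the second arrow is a quasi-isomorphism, and it is injective when $Y$ is partial. Finally, $(\pi_!Y)(\emptyset)=Y(\emptyset)$, with the same map to $k$.
\end{proof}

{\it The composite $\pi^*\pi_!$.} The map $\pi$ gives a monoidal transformation from $y_Q$ to the restriction of $y_P$ to $\bQ$. Its components $Q^{\boxtimes S}\to P^{\boxtimes S}$ are quasi-isomorphisms, since both operads are flat. Together with $p$, it yields natural maps
\begin{equation}\label{zigzag}
Y=\widetilde Y\,y_Q\ \xleftarrow{\ a\ }\ \widetilde Y\,\FF\,y_Q\ \xrightarrow{\ b\ }\ \pi^*\pi_!Y .
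\end{equation}
The middle term belongs to $\XX_Q$, by Lemma \ref{lands} for the identity map of $Q$. Both $a$ and $b$ are monoidal. Both are obtained by applying $\widetilde Y$ to quasi-isomorphisms of semi-flat modules. So they are weak equivalences, by Lemma \ref{ext}(b).

{\it The composite $\pi_!\pi^*$.} Let $X\in\XX_P$ and $Y=\pi^*X$. The map $p$ and the action of $\bP$ on $X$ give
$$
c\colon\ (\pi_!Y)(S)\longrightarrow\bP(-,S)\otimes_{\bQ}Y\longrightarrow X(S).
$$
Both arrows are natural in $S\in\bP$. The first is monoidal because $p$ is. The second is monoidal because the colax maps of $X$ are natural with respect to $\bP$. Thus $c\colon\pi_!\pi^*X\to X$ is a morphism in $\XX_P$, natural in $X$. The naturality of $p$ gives $cb=a$ at each $S$. Hence $c$ is a weak equivalence.
\qed

\subsection{\sc Proof of Proposition \ref{three}, (ii)}
This step follows the two-sided bar construction argument of [KM] and [W]. We use the bimodule $R$ of Section \ref{s31} in place of the simplicial bar construction, so that all intermediate objects are again partial algebras in complexes.

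For $Y\in\XX_O$ put
$$
(BY)(S)=\widetilde Y(R^{\boxtimes S}).
$$
The modules $R^{\boxtimes S}=y_O(S)\circ_OR$ are semi-flat resolutions of $y_O(S)$, by Proposition \ref{R}. So Lemma \ref{ext} shows that $BY\in\XX_O$, and that $BY\to Y$ is a natural weak equivalence.

Let $Z\colon\bO\to\Ch$ be a colax functor and $A$ an $O$-algebra. A monoidal transformation $Z\to\iota A$ is determined by its component $\phi\colon Z(1)\to A$: the component at $S$ must be $\phi^{\otimes S}\delta$, where $\delta$ is the iterated colax map. Every morphism of $\bO$ is a sum of tensor products of operations, up to permutations. Therefore $\phi$ defines such a transformation exactly when
\begin{equation}\label{relation}
\phi(q\cdot z)=q\bigl(\phi^{\otimes n}\delta z\bigr)\qquad\text{for all }n\ge0,\ q\in O(n),\ z\in Z(n).
\end{equation}
Let $LZ$ be the free $O$-algebra on $Z(1)$ modulo the relations \eqref{relation}. Then $L$ is left adjoint to $\iota$, and it commutes with forgetting the differentials.

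\begin{lemma}\label{strict}
For $Y\in\XX_O$, the algebra $LBY$ is flat, and the unit $BY\to\iota LBY$ is a weak equivalence.
\end{lemma}
\begin{proof}
Put $V_n=G^{\boxtimes n}\otimes_\Sigma Y$ and $V=V_1$, with the differentials induced by $Y$. These complexes are flat and graded by weight. As graded modules,
$$
(BY)(S)=\bigoplus_n\bO(n,S)\otimes_{\Sigma_n}V_n .
$$
The iterated colax map of $BY$ restricts to a weight-preserving map $\delta\colon V_n\to V^{\otimes n}$. This is the colax map of $\widetilde Y$ on $(G\circ O)^{\boxtimes n}$. It is a quasi-isomorphism, by Lemma \ref{ext}(c) if $n\ge1$ and by the definition of a Segal algebra if $n=0$.

Forget the differentials for a moment. A solution $\phi\colon(BY)(1)\to A$ of \eqref{relation} is determined by its restriction $\psi$ to $V$, through
$$
\phi(q\otimes v)=q\bigl(\psi^{\otimes n}\delta v\bigr),\qquad q\in O(n),\ v\in V_n .
$$
Conversely, for any $\psi$ this formula solves \eqref{relation}, by the associativity of the action on $A$ and the coassociativity of $\delta$. Hence $LBY$ is the free graded $O$-algebra on $V$, and the unit at $S=1$ is
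$$
\lambda=\bigoplus_n\id\otimes\delta\colon\quad\bigoplus_nO(n)\otimes_{\Sigma_n}V_n\longrightarrow\bigoplus_nO(n)\otimes_{\Sigma_n}V^{\otimes n}.
$$

Now restore the differentials, and filter both sides by the total weight. On the source, the differential is the one induced by $O$ and $Y$, plus terms of lower weight. On the target, the differential of a generator $v\in V$ is $\lambda(dv)$, so the same is true there. The associated graded map is thus $\lambda$ with the induced differentials only. It is a quasi-isomorphism, since $O(n)$ is $\Sigma_n$-flat. The graded pieces of the target are flat by Lemma \ref{flat}(b), so $LBY$ is flat.
\end{proof}

We have obtained natural weak equivalences $Y\leftarrow BY\to\iota LBY$ in $\XX_O$. In particular, $LB\colon\XX_O\to\Alg_O$ preserves weak equivalences. For $Y=\iota A$, the map $B\iota A\to\iota A$ is adjoint to a natural map $LB\iota A\to A$. The latter is a quasi-isomorphism by the 2-out-of-3 property.
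\qed

\subsection{\sc Proof of Proposition \ref{three}, (iii)}
By Lemma \ref{cell}, every $O$-algebra has a functorial cell resolution. The graded pieces of its weight filtration are direct summands of $\bigoplus_nO(n)\otimes_{\Sigma_n}W^{\otimes n}$, where $W$ is a free graded module with zero differential. So the resolution is flat, by Lemma \ref{flat}. It provides the required functor in the opposite direction.
\qed

\smallskip
This completes the proof of Theorem \ref{main}.

\begin{remark}
The resolution $\FF$ cannot be made strong monoidal in general. If it were, then $\pi_!$ would take algebras to algebras. Over $\mathbb{F}_2$, every $E_\infty$-algebra would then be equivalent to a commutative dg algebra. But in a commutative dg algebra $\mathrm{Sq}^0$ vanishes on cohomology of positive degree, while on the cohomology of a space it is the identity. In \eqref{inverse} these operations survive because the product is defined only on tensors with disjoint supports.
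\end{remark}

\appendix
\section{\sc Flat complexes and cell resolutions}
\subsection{\sc Flat complexes}
\begin{lemma}\label{flat}
Let $\Gamma,\Gamma'$ be finite groups.
\begin{itemize}
\item[(a)] The $\Gamma$-flat complexes include the bounded below complexes of projective $k\Gamma$-modules. They are stable under sums, summands, induction and restriction. A complex with an exhaustive, degreewise split filtration $F_0\subset F_1\subset\dots$ with $\Gamma$-flat quotients is $\Gamma$-flat.
\item[(b)] Let $M$ be $\Gamma$-flat. If $N$ is $\Gamma'$-flat, then $M\otimes N$ is $(\Gamma\times\Gamma')$-flat. If moreover $\Gamma$ acts on $N$, commuting with $\Gamma'$, then $M\otimes_\Gamma N$ is $\Gamma'$-flat. If $N$ is a flat complex with a $\Gamma$-action, then $M\otimes N$ is $\Gamma$-flat for the diagonal action.
\item[(c)] A quasi-isomorphism of $\Gamma$-flat complexes remains one after applying $-\otimes_\Gamma X$, for any complex $X$.
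\item[(d)] The $\Sigma$-flat sequences are stable under $\boxtimes$ and $\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use that degreewise split extensions survive tensoring and that homology commutes with filtered colimits. In the three cases of (b), the tensor product with a test complex $X$ is, respectively,
$$
M\otimes_\Gamma(N\otimes_{\Gamma'}X),\qquad M\otimes_\Gamma(N\otimes_{\Gamma'}X),\qquad M\otimes_\Gamma(N\otimes X).
$$
The same formulas, applied to single modules, give flatness of the terms. For (c), replace $X$ by a $\Gamma$-flat resolution. Claim (d) follows from (a) and (b).
\end{proof}

\subsection{\sc Cell resolutions}
Consider one of the following categories: dg operads, left or right dg modules over $\bO$, $O$-algebras, or $O$-algebras in right $O$-modules. A {\it cell object} is an object which, without its differential, is free on a set of homogeneous generators satisfying two conditions. The generators have no symmetries: a generator of arity $n$ spans a free $k\Sigma_n$-module. And each generator $g$ has an integer weight $w(g)\ge1$, such that $dg$ lies in the part of total weight less than $w(g)$. A {\it cell resolution} is a quasi-isomorphism from a cell object.

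\begin{lemma}\label{cell}
Every object $Z$ of these categories has a functorial cell resolution.
\end{lemma}
\begin{proof}
Start with the initial object $Z_0$. Given $Z_i\to Z$, consider all pairs $(z,y)$, where $z\in Z_i$ is a homogeneous cycle and $y\in Z$ is an element whose boundary is the image of $z$. For each pair adjoin a free generator $g$, with $dg=z$ and $g\mapsto y$. Let $w(g)$ exceed by one the highest weight occurring in $z$, with $w(g)=1$ if $z=0$. This defines $Z_{i+1}$.

The union of the $Z_i$ maps onto the cycles of $Z$, by the pairs with $z=0$. The map is injective on homology, because every cycle lies in some $Z_i$.
\end{proof}

\begin{lemma}\label{cellprop}
A cell operad $Q$ is $\Sigma$-flat, and every surjective quasi-isomorphism of operads $Q'\to Q$ has a section.
\end{lemma}
\begin{proof}
The module $Q(n)$ has a basis of planar trees, with vertices labelled by generators and with numbered leaves. The group $\Sigma_n$ permutes this basis freely, and the differential lowers the weight. So $Q(n)$ is $\Sigma_n$-flat, by Lemma \ref{flat}(a).

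We define the section by induction on the weight. Let $g$ be a generator, and let $z'\in Q'$ be the cycle already assigned to $dg$. Choose a preimage $g'$ of $g$. Then $dg'-z'$ is a cycle in the acyclic kernel, so it equals $dx$ for some $x$ in the kernel. Send $g$ to $g'-x$.
\end{proof}

\begin{thebibliography}{RSh}
\bibitem[Ba]{Ba} H.~Bacard, {\it Colax Reedy diagrams}, arXiv:1307.7215.
\bibitem[F]{F} B.~Fresse, {\it Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem[HS]{HS} V.~Hinich, V.~Schechtman, {\it On homotopy limit of homotopy algebras}, in: Lecture Notes in Math. 1289, Springer, 1987.
\bibitem[KM]{KM} I.~Kriz, J.~P.~May, {\it Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).
\bibitem[Le]{Le} T.~Leinster, {\it Homotopy algebras for operads}, arXiv:math/0002180.
\bibitem[Ma]{Ma} M.~Mandell, {\it Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006).
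\bibitem[Mc]{Mc} J.~McClure, {\it On the chain-level intersection pairing for PL manifolds}, Geom. Topol. 10 (2006).
\bibitem[MT]{MT} J.~P.~May, R.~Thomason, {\it The uniqueness of infinite loop space machines}, Topology 17 (1978).
\bibitem[RSa]{RSa} B.~Richter, S.~Sagave, {\it A strictly commutative model for the cochain algebra of a space}, Compos. Math. 156 (2020).
\bibitem[RSh]{RSh} B.~Richter, B.~Shipley, {\it An algebraic model for commutative $H\mathbb{Z}$-algebras}, Algebr. Geom. Topol. 17 (2017).
\bibitem[SS]{SS} S.~Sagave, S.~Schwede, {\it Homotopy invariance of convolution products}, Int. Math. Res. Not. (2021).
\bibitem[Sh]{Sh} B.~Shoikhet, {\it Monoidal cofibrant resolutions of dg algebras}, arXiv preprint, December 2011.
\bibitem[W]{W} S.~O.~Wilson, {\it Rectifying partial algebras over operads of complexes}, Topology Appl. 157 (2010).
\end{thebibliography}

\end{document}
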